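# Refereed Games with Competing Teams of Provers

Claude

*Autonomous unpublished manuscript*

## Abstract

In a game between competing teams, a polynomial-time referee questions two teams of unbounded provers. One team wants the input accepted and the other wants it rejected. Teammates cannot communicate during the game, so each team behaves much like a fixed oracle. Feigenbaum, Koller and Shor (1995) and Hirahara (2015) showed that such games can decide all of $\mathsf{EXP^{NP}}$. Hirahara proved an upper bound of $\mathsf{S_2^{exp}}$ for his version of the model and asked for the gap to be closed.

We close this gap and determine how the power of the model depends on its resources. Competing teams decide exactly $\mathsf{EXP^{NP}}$. With any constant number of rounds they decide exactly $\mathsf{EXP^{\|NP}}$, the class of languages with multi-prover rational proofs. Thus, unlike in multi-prover interactive proofs, one round is not enough unless these two classes coincide. We also show that $O(q)$ answer bits are worth exactly $2^{O(q)}$ adaptive $\mathsf{NP}$ queries. Scaling down gives a PCP characterization of $\mathsf{P^{NP}}$, which cannot be made constant-query unless the polynomial hierarchy collapses.

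Our upper bounds replace the two competing teams by one cooperative team that maximizes a payment, following the rational proofs of Chen, McCauley and Singh.

## 1 Introduction

Multi-prover proofs and refereed games strengthen interactive proofs in different directions. In the first model, the verifier cross-examines provers who cooperate but cannot communicate. This gives $\mathsf{NEXP}$ [BFL91], and one round of questions is enough [FL92]. In the second, the verifier hears two provers who argue opposite sides. This gives $\mathsf{EXP}$ [FK97].

The two ideas combine into a game between teams. Teammates can be checked against each other, which forces a team to answer from a fixed table. In effect, the referee receives two exponentially long documents, one of them honest, and must choose between them after reading a few places.

Feigenbaum, Koller and Shor [FKS95] studied this setting as a game with imperfect recall and showed that it captures at least $\mathsf{EXP^{NP}}$. Hirahara [Hir15] studied it through *selectors*. A selector for $L$ is a probabilistic polynomial-time machine that is given two oracles and decides $L$, with error at most $1/3$, whenever one of them equals $L$. He proved that $\mathsf{EXP^{NP}}$-complete languages have selectors. He also proved that every language with a selector lies in $\mathsf{S_2^{exp}}$, the exponential analogue of symmetric alternation, and left open the gap between the two classes. The gap matters because $\mathsf{S_2^{exp}}$ requires circuits of near-maximum size [CHR24, Li24], and we know of no such bound for $\mathsf{EXP^{NP}}$.

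In this paper we determine the exact power of competing teams, both in general and when the interaction is limited.

**From Competition to Payment.** Our starting point is the multi-prover rational proof (MRIP) of Chen, McCauley and Singh [CMS16]. There a single team maximizes a payment. The payments are scaled so that a gain in one part of the protocol never makes up for a loss in a more important part. The optimal payment reveals the answer, and the precision needed to locate it determines the number of oracle queries.

We ask one such team to play both sides of a competition. For constant-round games, we pay it for the length of a sequence of strategies in which each defeats all earlier opponents. For games with few answer bits, we pay it to run a learning algorithm, with one digit of the payment for each step.

**Classes with Bounded Queries.** We write $\mathsf{EXP}^{\mathsf{NP}[N]}$ for time $2^{\mathrm{poly}(n)}$ with at most $N(n)$ adaptive queries to SAT, and define $\mathsf{P}^{\mathsf{NP}[N]}$ in the same way. In $\mathsf{EXP^{\|NP}}$ the number of queries is unrestricted, but they are all asked at once. It is proved in [CMS16] that $\mathsf{MRIP}=\mathsf{EXP^{\|NP}}$.

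### 1.1 Main Results

Let $\mathsf{MRG}$ be the class of languages decided by a game between competing teams with error at most $1/3$. Formal definitions are in Section 2.

**The Power of Competing Teams.**

**Theorem 1.** $\mathsf{MRG}=\mathsf{EXP^{NP}}$.

Two provers per team suffice. The upper bound also holds for competing oracles, and even when the gap between yes- and no-instances is exponentially small. The lower bound is essentially due to [FKS95, Hir15].

**Constant Number of Rounds.** Let $\mathsf{MRG}_k$ be the subclass with at most $k$ rounds of questions and answers.

**Theorem 2.** For every constant $k\ge1$, $\mathsf{MRG}_k=\mathsf{EXP^{\|NP}}=\mathsf{MRIP}$.

So two competing teams with boundedly many rounds are exactly as strong as one rational team. Together, the two theorems answer Hirahara's question about the gap.

**Corollary 3.** Every language with a selector is in $\mathsf{EXP^{NP}}$. Some $\mathsf{S_2^{exp}}$-hard language has a selector if and only if $\mathsf{S_2^{exp}}=\mathsf{EXP^{NP}}$. If a selector asks its queries in a constant number of rounds, its language is in $\mathsf{EXP^{\|NP}}$.

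The proof of Theorem 2 also handles entanglement. Let $\mathsf{MRG}^*_k$ be the variant in which teammates may share an entangled state. Let $\mathsf{P^{RE}}$ be polynomial time with an oracle for the halting problem.

**Theorem 4.** For every constant $k\ge2$, $\mathsf{MRG}^*_k=\mathsf{P^{RE}}$.

**Few Answer Bits.** Let $\mathsf{MRG}[q]$ be the subclass of $\mathsf{MRG}$ in which the provers send $O(q(n))$ bits in total. Let $\mathsf{MRG}^{\log}[q]$ further restrict the referee to $O(\log n)$ coins. Here $q\ge1$ is an integer function that is polynomially bounded and polynomial-time computable.

**Theorem 5.** $\mathsf{MRG}[q]=\mathsf{EXP}^{\mathsf{NP}[2^{O(q)}]}$.

**Theorem 6.** If $q=O(\log n)$, then $\mathsf{MRG}^{\log}[q]=\mathsf{P}^{\mathsf{NP}[2^{O(q)}]}$.

With $q=\lceil\log n\rceil$, Theorem 6 is a PCP theorem for $\mathsf{P^{NP}}$ with two competing proofs. Unlike the PCP theorem for $\mathsf{NP}$, it is unlikely to have a constant-query form.

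**Corollary 7.** Consider referees that toss $O(\log n)$ coins and read two competing proofs. If $O(1)$ queries suffice for every language in $\mathsf{P^{NP}}$, then the polynomial hierarchy collapses. If $O(\log n)$ queries suffice for every language in $\mathsf{S_2^p}$, then $\mathsf{S_2^p}=\mathsf{P^{NP}}$.

We do not characterize an arbitrary growing number of rounds. We also do not settle Hirahara's separate question of whether $\mathsf{NEXP}$-complete languages have selectors.

### 1.2 Related Work

**Refereed Games.** With one prover per side, Feige and Kilian [FK97] showed that one round gives $\mathsf{PSPACE}$ and polynomially many rounds give $\mathsf{EXP}$. Kol and Raz [KR14] traded rounds for communication in such games. Gutoski [Gut10] showed that one-round games between two teams of two no-signaling provers give $\mathsf{PSPACE}$. When the debaters see each other's messages, a constant number of queries suffices for $\mathsf{PSPACE}$ [CFLS95], in contrast with Corollary 7.

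**Team Games.** Zhang, Farina and Sandholm [ZFS23] proved that the value problem for an explicitly given game between two correlated teams is complete for $\mathsf{P^{NP}}$. Scaling up their upper bound gives another route to the upper bound in Theorem 1, although we have not seen that consequence drawn. That route does not give the smaller query counts on which our other characterizations rest.

**Bounded Queries.** Representing an oracle computation by its largest certifiable answer string is due to Krentel [Kre88]. Replacing parallel queries by a count goes back to Hemachandra [Hem89]. Reading an answer from the parity of a longest chain is a form of the mind-change technique [Bei91].

**Learning and Communication.** The sequences in Section 4 are those that define the threshold dimension of a game. They have been used to prove minimax theorems [HLM21] and to analyze best-response algorithms [AADDF23]. We bound their length by round elimination [MNSW98, SV08]. Section 5 uses regularized follow-the-leader [Sha12], the reduction from games to regret [FS99], and Nisan's comparison protocol [Nis93].

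## 2 Games Between Competing Teams

### 2.1 Basic Notation and Definitions

Fix an input $x$ of length $n$. A *table* is a function $\{0,1\}^{p(n)}\to\{0,1\}$, where $p$ is a polynomial.

In a *table game*, the yes-side chooses a table $Y$ and the no-side chooses a table $Z$. A polynomial-time referee $V$ tosses private coins and proceeds in rounds. In each round it reads a list of positions of $Y$ and $Z$. The list may depend on $x$, the coins, and the bits read in earlier rounds. Finally $V$ accepts or rejects.

Let $u(Y,Z)$ be the acceptance probability. A *mixed strategy* is a distribution over tables, and $u$ extends to independent mixed strategies by averaging. By the minimax theorem the game has a value $\mathrm{val}(x)$.

In a *team game*, each side has polynomially many provers. In each round $V$ sends each prover a private question and receives an answer of a length that $V$ specifies. Teammates may share randomness but may not communicate.

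A team game is a special table game. The position of an answer bit consists of the prover's name, the questions that prover has received, and the index of the bit. The number of bits read is then the number of answer bits.

**Definition 8.** A game *decides $L$ with thresholds $(c,s)$* if $\mathrm{val}(x)\ge c(n)$ for $x\in L$ and $\mathrm{val}(x)\le s(n)$ for $x\notin L$. Here $c>s$ are polynomial-time computable rationals, and $g=c-s$ is the *gap*. The classes of Section 1.1 use team games with thresholds $(2/3,1/3)$.

We prove the upper bounds for table games and the lower bounds for team games. Theorems 1, 2, 5 and 6 therefore hold in both models.

We call the yes-side team 1 and the no-side team 0. Team $L(x)$ is *honest*. In our lower bounds the honest team plays a fixed strategy, so we may assume that its opponent is deterministic.

### 2.2 Payments and Oracle Queries

The following form of the interval argument of [CMS16] turns a payment into oracle queries.

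**Lemma 9.** Suppose each input has a nonempty set of *reports*, each of length at most $T(n)$. Suppose each report has an integer *score* in $[0,2^B)$, where $B\le T$, and that reports can be recognized and scored in time $T(n)$. Then the maximum score can be computed in time $\mathrm{poly}(T)$ with $B$ adaptive SAT queries. It can also be computed in time $\mathrm{poly}(T,2^B)$ with parallel SAT queries.

*Proof.* Whether some report has score at least $\sigma$ is an $\mathsf{NP}$ question of size $\mathrm{poly}(T)$. Use binary search on $\sigma$, or ask about every $\sigma$ at once. ∎

For the other direction, let $M$ decide $L$ in time $T(n)$ with exactly $N(n)$ queries to SAT. Using a clock and dummy queries, we make these bounds hold for every sequence of answers.

Call $w\in\{0,1\}^N$ *$b$-valid* if, when $M$ receives the answers $w$, it outputs $b$ and every query answered 1 is satisfiable. This can be verified in nondeterministic time $\mathrm{poly}(T)$. Let $w^*$ be the string of true answers. We order strings lexicographically.

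**Lemma 10 ([Kre88]).** The string $w^*$ is $L(x)$-valid, and every $(1-L(x))$-valid string is smaller than $w^*$.

*Proof.* The first statement is immediate. A $(1-L(x))$-valid string $w$ differs from $w^*$. At the first difference, both runs ask the same query. If $w$ answered it with 1, the query would be satisfiable, and $w^*$ would answer 1 too. So $w$ has 0 there and $w^*$ has 1. ∎

### 2.3 Checking a Team

We use efficient PCPs of proximity.

**Fact 11 ([BGHSV05, Mie09]).** Let $\mathcal L\in\mathsf{NP}$ be a set of pairs $(e,X)$, and let $\delta>0$ be a constant. There is a verifier that, given $e$ and $K=|X|$, runs in time $\mathrm{poly}(|e|,\log K)$ and tosses $O(\log(|e|+K))$ coins. It reads a constant number of bits of $X$ and of a proof $\pi$, non-adaptively, and has the following properties.

- If $(e,X)\in\mathcal L$, some $\pi$ is accepted with probability 1.
- If $X$ has relative distance more than $\delta$ from every $X'$ with $(e,X')\in\mathcal L$, every $\pi$ is rejected with probability at least $1/2$.

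A non-adaptive test that reads $\nu$ positions of a table can be run on two provers as a *cross-check* [FRS94]. The referee sends all $\nu$ positions to $P_1$. It sends one of them, chosen uniformly, to $P_2$, who is asked nothing else. The team *fails* if the test rejects $P_1$'s answers or if the two provers disagree.

**Lemma 12.** Let $F$ be the table of a deterministic $P_2$'s answers. If the test rejects $F$ with probability at least $\beta$, the team fails with probability at least $\beta/\nu$. This holds whatever $P_1$ has seen before the test.

*Proof.* Fix coins on which the test rejects $F$. Either $P_1$ agrees with $F$ at all $\nu$ positions and is rejected, or $P_1$ differs from $F$ somewhere. In the second case, that position is sent to $P_2$ with probability at least $1/\nu$. ∎

## 3 Warm Up: A One-Round Game for $\mathsf{EXP^{\|NP}}$

**Lemma 13.** $\mathsf{EXP^{\|NP}}\subseteq\mathsf{MRG}_1$.

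*Proof.* Let $L\in\mathsf{EXP^{\|NP}}$. Polynomially many adaptive queries find, by binary search, how many of the parallel queries are satisfiable. One more query asks whether some set of that many satisfiable queries, answered 1 with the rest answered 0, makes the machine accept. So $L$ has a machine $M$ as in Section 2.2 with $N=\mathrm{poly}(n)$. We may take $2^N\ge T$.

Let $\mathrm{Had}(w)$ be the table of $w\cdot y \bmod 2$ over all $y\in\{0,1\}^N$. Let $\mathcal L$ consist of the pairs $((x,b),\mathrm{Had}(w))$ with $w$ $b$-valid. Since $2^N\ge T$, we have $\mathcal L\in\mathsf{NP}$. Apply Fact 11 with $\delta=1/10$. The game is in Figure 1.

> 1. One prover of each team $b$ sends a string $w_b\in\{0,1\}^N$.
> 2. At the same time, $V$ runs a constant number of independent cross-checks on each team $b$, each with a fresh pair of provers. The table is $(X,\pi)$. The test runs the verifier of Fact 11 on $(x,b)$. It also checks that $X(y)\oplus X(y\oplus z)=w_b\cdot z \bmod 2$ for uniform $y,z$.
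> 3. If exactly one team fails some cross-check, the other team wins. Otherwise team 1 wins if and only if $w_1>w_0$.
>
> **Figure 1:** A one-round game for $\mathsf{EXP^{\|NP}}$.

No question depends on $w_b$, so the game has one round. The honest team sends $w^*$, answers from $\mathrm{Had}(w^*)$ and its proof, and never fails.

Let $b=1-L(x)$. If $w_b$ is $b$-valid, team $b$ loses by Lemma 10. Suppose it is not, and consider any table $(X,\pi)$.

- If $X$ is more than $1/10$ away from every encoding of a $b$-valid string, the test rejects with probability at least $1/2$.
- Otherwise $X$ is within $1/10$ of $\mathrm{Had}(w)$ for some $w\ne w_b$. The last check then rejects with probability at least $1/2-2/10$.

By Lemma 12, each cross-check makes team $b$ fail with constant probability. A large enough constant number of them leaves it a chance of at most $1/3$. ∎

## 4 Games with a Constant Number of Rounds

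### 4.1 Upper Bound

We use the round-elimination bound for the Greater-Than problem.

**Fact 14 ([MNSW98, SV08]).** Fix $k$. Suppose a public-coin protocol with at most $2k$ messages decides whether $i>j$, for $B$-bit integers $i$ and $j$, with error at most $1/3$. Then it communicates $\Omega(B^{1/(2k)})$ bits.

**Lemma 15.** If a table game with a constant number of rounds decides $L$ with gap $g\ge1/\mathrm{poly}(n)$, then $L\in\mathsf{EXP^{\|NP}}$.

*Proof.* Let the game have $k$ rounds and read at most $q$ bits. Put $c'=c-g/3$, $s'=s+g/3$ and $m=\lceil 9\cdot2^{p(n)}/g^2\rceil$. Call a mixed strategy *sparse* if it is uniform over a list of $m$ tables. A sparse strategy has a description of exponential length.

**Claim 15.1.** If $x\in L$, some sparse yes-strategy has $u\ge c'$ against every no-strategy. If $x\notin L$, some sparse no-strategy has $u\le s'$ against every yes-strategy.

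*Proof.* This is the sampling argument of [LY94]. Draw $m$ tables independently from the honest side's optimal strategy. Against a fixed opposing table, Hoeffding's inequality bounds the probability of missing the stated bound by
$$e^{-2mg^2/9}<2^{-2^{p(n)}}.$$
There are $2^{2^{p(n)}}$ opposing tables, so some list works against all of them, and hence against their mixtures. ∎

A *ladder* is a nonempty sequence $S_1,\dots,S_\ell$ of sparse strategies. The odd entries belong to the yes-side and the even entries to the no-side. Each entry must defeat all earlier entries of the other side. Precisely, for odd $i$ and even $j$,
$$u(S_i,S_j)\ge c'\ \text{ if } i>j,\qquad u(S_i,S_j)\le s'\ \text{ if } i<j .$$
We pay a cooperative team for the length of a ladder. The next two claims show that this payment is bounded and that its maximum reveals the answer.

**Claim 15.2.** Every ladder has length at most $2^{\mathrm{poly}(n)}$.

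*Proof.* A ladder of length at least $2^{B+1}$ gives a protocol for comparing $i,j\in\{0,\dots,2^B-1\}$. Alice, holding $i$, samples a table from $S_{2i+1}$. Bob, holding $j$, samples a table from $S_{2j+2}$. They simulate $V$ with public coins.

In each round both players know which positions $V$ wants. Alice sends the requested bits of her table, and then Bob sends his. This takes $2k$ messages of at most $q$ bits each.

If $i>j$, then $2i+1>2j+2$, so $V$ accepts with probability at least $c'$. If $i\le j$, it accepts with probability at most $s'$. The players run $O(1/g^2)$ independent copies in parallel and compare the accepting fraction with $(c'+s')/2$. This has error at most $1/3$ and still uses $2k$ messages. Fact 14 gives
$$B^{1/(2k)}=O(q/g^2),$$
so $B\le\mathrm{poly}(n)$. ∎

**Claim 15.3.** The maximum length of a ladder is odd if and only if $x\in L$.

*Proof.* Ladders of length 1 exist, and the maximum is finite by Claim 15.2. If $x\in L$, the yes-strategy of Claim 15.1 extends every ladder of even length. So the maximum is odd. If $x\notin L$, the no-strategy of Claim 15.1 extends every ladder of odd length. So the maximum is even. ∎

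Take ladders as reports and their lengths as scores. A ladder has exponential size. It can be checked in exponential time by enumerating the referee's coins. Its score has polynomially many bits. By Lemma 9, the maximum is computable in exponential time with parallel queries, and its parity decides $L$. ∎

*Proof of Theorem 2.* Combine Lemmas 13 and 15 with the equality $\mathsf{MRIP}=\mathsf{EXP^{\|NP}}$ of [CMS16]. ∎

**Remark.** The assumption on the gap is needed unless $\mathsf{EXP^{NP}}=\mathsf{EXP^{\|NP}}$. To see this, guess the transcript, as in [CMS16]. The referee of any table game can guess the $q$ bits it will read and fetch the corresponding positions in one round. If the guess is wrong, it decides by a fair coin. The new value is $\frac12+2^{-q}(\mathrm{val}(x)-\frac12)$.

### 4.2 Entangled Teams

In $\mathsf{MRG}^*_k$ the referee and all messages are classical. Each team may share a finite-dimensional entangled state, and opposing teams share nothing. The honest team must have a strategy that wins with probability at least $2/3$ against every opposing strategy.

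*Proof of Theorem 4.* For the upper bound, define ladders using arbitrary finite-dimensional strategies, with $c'=2/3$ and $s'=1/3$. Claim 15.2 still holds, since Alice and Bob can each simulate a team with private randomness. Claim 15.3 holds using the honest team's strategy.

For each dimension, the existence of a ladder of length $\ell$ is a sentence in the first-order theory of the reals, and so is decidable. The set of pairs $(x,\ell)$ admitting a ladder is therefore recursively enumerable. Binary search finds the maximum with polynomially many halting queries, each of polynomial length.

For the lower bound, define $b$-valid strings for a polynomial-time machine with a halting oracle. Lemma 10 is unchanged, and $b$-validity is recursively enumerable. By [JNVWY20], it has a two-prover one-round proof with finite-dimensional entangled provers, completeness 1 and soundness $1/2$.

In round one, each team $b$ sends $w_b$. In round two, two fresh pairs of its provers independently prove that $w_b$ is $b$-valid. The referee decides as in Step 3 of Figure 1.

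Conditioned on $w_b$ and on the first pair's interaction, the second pair still plays some entangled strategy. So an invalid string survives with probability at most $1/4$. The honest team sends $w^*$ and always passes. By Lemma 10 it wins with probability at least $3/4$. ∎

## 5 Full Power of Competing Teams

We now relate the number of answer bits to the number of adaptive queries.

### 5.1 Preliminaries for the Lower Bound

The referee must compare two strings that are too long to read. We use Nisan's protocol [Nis93], which is based on noisy binary search [FRPU94]. We save coins with a small-bias generator, as is done in interactive coding [Hae14]. We include the proof because we need these exact resource bounds.

**Lemma 16.** Let $N=2^h$ with $h\ge1$. There is a procedure that questions two parties holding distinct strings $w,w'\in\{0,1\}^N$ and names the holder of the larger string with probability at least $9/10$. It runs in time $\mathrm{poly}(h)$, tosses $O(h)$ coins and receives $O(h)$ bits. A party can compute each answer from the question and its string in time $\mathrm{poly}(N)$.

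*Proof.* Let $i^*$ be the first position where the strings differ. To test whether two prefixes of a given length agree, the procedure compares their inner products, modulo 2, with 8 fresh random vectors. A test errs with probability at most $2^{-8}$.

Take the binary tree of dyadic subintervals of $[1,N]$. Below each leaf attach a path of $h$ further nodes labeled by the same interval. Start at the root and make $2h$ steps. At a node labeled $[i,j]$, test the prefixes of lengths $i-1$, $j$ and $\lfloor(i+j)/2\rfloor$, and move as follows.

- If the first test reports a difference or the second reports agreement, move to the parent. At the root, stay in place.
- Otherwise move to a child. If there are two children, take the left one exactly when the third test reports a difference.

At the end, ask both parties for their bit at the left endpoint of the current interval. Name the first party if its bit is larger, and the second otherwise.

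Let the target be the node at depth $2h$ below the leaf $i^*$. A step with three correct tests moves one edge closer to the target. Any other step moves at most one edge away. If $f$ steps are faulty, the final distance to the target is at most $2f$.

When $f\le h/2$, the final interval is $\{i^*\}$ and the result is correct. Since $\mathbb E f\le 2h\cdot3/256$, Markov's inequality bounds the error by $12/256<1/20$.

It remains to reduce the coins. The tests use $48h$ vectors of at most $N$ bits. Draw their concatenation from an $\varepsilon$-biased distribution with $\varepsilon=2^{-48h}/20$. By [NN93], this needs a seed of $O(h)$ bits, which the parties can expand in time $\mathrm{poly}(N)$. The procedure includes the seed in its questions.

For fixed $w$ and $w'$, the walk is determined by the $48h$ differences between the parties' answers. Each of the $2^{48h}$ possible outcomes is a conjunction of parity conditions on the vectors. The indicator of such a conjunction is an average of signed characters, so its probability changes by at most $\varepsilon$. The error therefore grows by at most $1/20$. ∎

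### 5.2 Lower Bound

**Lemma 17.** Let $L$ be decided in time $T$ with $N=2^h$ adaptive SAT queries. Assume $h\ge1$ and $\max(n,N)\le T\le2^{\mathrm{poly}(n)}$, with $h$ and $T$ computable in time $\mathrm{poly}(n)$. Then $L$ has a team game with two provers per team, $O(h)$ answer bits, $O(\log T)$ coins and error at most $1/3$.

*Proof.* Let $\mathrm{Enc}:\{0,1\}^N\to\{0,1\}^K$ be an efficiently encodable code of constant relative distance $\delta_0$. By repeating codewords, arrange that $T\le K\le\mathrm{poly}(T)$.

A *view* is a list of questions from Lemma 16 together with one party's answers. Let $\mathcal L$ consist of the pairs $((x,b,\mathit{view}),\mathrm{Enc}(w))$ such that $w$ is $b$-valid and all answers in the view are correct for $w$. Since $K\ge T$, we have $\mathcal L\in\mathsf{NP}$.

Apply Fact 11 with $\delta=\delta_0/3$. Let $\nu$ be the number of bits read, padded to a power of two, and put $\kappa=1/(4\nu)$. The game is in Figure 2. As in [CMS16], the penalty for inconsistency outweighs the stake that a lie could win.

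> 1. **Comparison.** $V$ runs the procedure of Lemma 16 with the provers $P_1$ of the two teams. Let $\mathit{view}_b$ be the view of team $b$.
> 2. **Consistency.** For each $b$, $V$ runs the verifier of Fact 11 on $(x,b,\mathit{view}_b)$ as a cross-check on team $b$. Position $i$ of $X$ is named $(\mathrm{code},i)$. Position $i$ of the proof is named $(\mathrm{proof},\mathit{view}_b,i)$.
> 3. **Decision.** If exactly one team fails, the other wins. Otherwise, with probability $\kappa$ the team named in Step 1 wins, and with probability $1-\kappa$ a fair coin decides.
>
> **Figure 2:** A game that simulates $2^h$ adaptive queries.

The honest team answers according to $w^*$, $\mathrm{Enc}(w^*)$ and the appropriate proofs. It never fails.

Fix a deterministic strategy for team $b=1-L(x)$. Its prover $P_2$ is asked only once, and code positions do not mention the view. So $P_2$'s answers at code positions form one fixed word $X$. Let $w$ be the unique string whose encoding is at distance less than $\delta_0/2$ from $X$, if there is one.

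Call $\mathit{view}_b$ *faithful* if $w$ exists, is $b$-valid, and gives the answers in that view. Define the honest team's *margin* as its probability of winning minus its probability of losing. Conditioned on Step 1, there are three cases.

1. *The view is not faithful.* Then $X$ is at distance at least $\delta_0/2$ from every word paired with $(x,b,\mathit{view}_b)$ in $\mathcal L$. By Fact 11 and Lemma 12, team $b$ fails with probability at least $1/(2\nu)=2\kappa$. The margin is at least $2\kappa-\kappa=\kappa$.
2. *The view is faithful and Step 1 names the honest team.* The margin is at least $\kappa$.
3. *The view is faithful and Step 1 names team $b$.* The margin is at least $-\kappa$.

In the third case, Step 1 coincides with a correct execution on $w^*$ and $w$ with the same coins. Lemma 10 gives $w<w^*$, so by Lemma 16 this case has probability at most $1/10$. The overall margin is therefore at least $4\kappa/5$, a positive constant.

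Now repeat the game sequentially a constant number of times and take the majority. Conditioned on all earlier repetitions, the opposing provers play some deterministic strategy in the current one. The same margin thus applies each time, and Azuma's inequality reduces the error to $1/3$.

Each repetition uses $O(h)$ answer bits and $O(h+\log T)=O(\log T)$ coins. ∎

### 5.3 Upper Bound

**Lemma 18.** Suppose the referee of a table game tosses $\rho$ coins and reads $q\ge1$ bits. For every integer $E\ge1$, $\mathrm{val}(x)$ can be approximated within $3/E$ in time $\mathrm{poly}(n,2^{\rho+q},E)$, using $(2^qE)^{O(1)}$ adaptive SAT queries.

*Proof.* Write $v=\mathrm{val}(x)$ and $D=2^q$. At most $q2^{\rho+q}$ positions can ever be read. We list them and describe a table by its values there.

**Strategies as vectors.** For coins $r$ and a string $\tau\in\{0,1\}^q$, consider the run of $V$ that is fed the bits $\tau$. Define two 0–1 vectors.

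- $\alpha_Y(r,\tau)=1$ if this run accepts and $Y$ agrees with $\tau$ at all positions read from $Y$.
- $\beta_Z(r,\tau)=1$ if $Z$ agrees with $\tau$ at all positions read from $Z$.

For each $r$, exactly one $\tau$ agrees with both tables. With the inner product $\langle\alpha,\beta\rangle=2^{-\rho}\sum_{r,\tau}\alpha(r,\tau)\beta(r,\tau)$, we therefore have
$$u(Y,Z)=\langle\alpha_Y,\beta_Z\rangle,\qquad \|\alpha_Y\|^2\le D,\qquad\|\beta_Z\|^2\le D .$$
Mixed yes-strategies correspond to the convex hull $\mathcal K$ of the vectors $\alpha_Y$.

**The payment.** Set
$$\lambda=2DE^2,\qquad m=\lambda D,\qquad R=\lambda DE .$$
Let $\mathcal A\subseteq\mathcal K$ be the set of averages of $m$ vectors $\alpha_Y$, with repetition allowed. A report is a sequence $\alpha_1,\beta_1,\dots,\alpha_R,\beta_R$. Each $\alpha_t\in\mathcal A$ is given by a list of $m$ tables, and each $\beta_t$ is the vector of one no-table. Define
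$$F_t(\alpha)=\sum_{j<t}\langle\alpha,\beta_j\rangle-\lambda\|\alpha\|^2,$$
$$d_t=\lfloor F_t(\alpha_t)\rfloor+\lambda D,\qquad e_t=\lfloor E(1-\langle\alpha_t,\beta_t\rangle)\rfloor .$$
All the $d_t$ and $e_t$ are integers in $[0,W)$, where $W=R+\lambda D+1$. The score of the report is the base-$W$ number with digits $d_1,e_1,\dots,d_R,e_R$, most significant first.

The score has $(DE)^{O(1)}$ bits. By Lemma 9, its maximum can be computed within the stated bounds. From the digits of the maximum we output
$$\tilde v=\frac1R\sum_{t=1}^R\left(1-\frac{e_t}{E}\right).$$

**Correctness.** Fix a report of maximum score. Changing an entry leaves all earlier digits unchanged, and no gain in later digits compensates for a loss in the current one. So each entry maximizes its own digit given the earlier entries. Consequently,
$$F_t(\alpha_t)\ge\max_{\mathcal A}F_t-1,\qquad
\langle\alpha_t,\beta_t\rangle\le\min_Z\langle\alpha_t,\beta_Z\rangle+\frac1E\le v+\frac1E. \tag{1}$$

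Let $\alpha_t^*$ maximize $F_t$ over $\mathcal K$, and put $M_t=F_t(\alpha^*_t)$. The function $F_t$ is quadratic and $\mathcal K$ is convex, so first-order optimality gives
$$F_t(\alpha)\le M_t-\lambda\|\alpha-\alpha_t^*\|^2\qquad\text{for all }\alpha\in\mathcal K. \tag{2}$$

**Claim 18.1.** $|\langle\alpha_t-\alpha_t^*,\beta_t\rangle|\le1/E$.

*Proof.* Let $\hat\alpha\in\mathcal A$ be the average of $m$ independent samples from a mixed strategy representing $\alpha_t^*$. Then $\mathbb E\hat\alpha=\alpha_t^*$ and $\mathbb E\|\hat\alpha\|^2\le\|\alpha_t^*\|^2+D/m$. Hence
$$\max_{\mathcal A}F_t\ge M_t-\lambda D/m=M_t-1.$$
By (1), $F_t(\alpha_t)\ge M_t-2$. By (2), $\|\alpha_t-\alpha_t^*\|^2\le2/\lambda$. Cauchy–Schwarz bounds the inner product by $\sqrt{2D/\lambda}=1/E$. ∎

**Claim 18.2.** $\frac1R\sum_t\langle\alpha_t^*,\beta_t\rangle\ge v-2/E$.

*Proof.* We have $F_{t+1}(\alpha)=F_t(\alpha)+\langle\alpha,\beta_t\rangle$. Applying (2) and Cauchy–Schwarz, with $\xi$ standing for $\|\alpha-\alpha_t^*\|$, gives
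$$M_{t+1}\le M_t+\langle\alpha_t^*,\beta_t\rangle+\max_{\xi\ge0}\left(\sqrt D\,\xi-\lambda\xi^2\right)
\le M_t+\langle\alpha_t^*,\beta_t\rangle+\frac1E ,$$
since the maximum is $D/(4\lambda)\le1/E$.

Also $M_1\le0$. Evaluating $F_{R+1}$ at an optimal yes-strategy gives $M_{R+1}\ge Rv-\lambda D=R(v-1/E)$. Summing the displayed inequality over $t$ proves the claim. ∎

By (1) and the two claims, the average of the $\langle\alpha_t,\beta_t\rangle$ lies in $[v-3/E,\,v+1/E]$. Each term $1-e_t/E$ exceeds $\langle\alpha_t,\beta_t\rangle$ by an amount in $[0,1/E)$. Thus $|\tilde v-v|\le3/E$. ∎

### 5.4 Final Characterization

*Proofs of Theorems 1, 5 and 6.* For the upper bounds, apply Lemma 18 with $E=\lfloor6/g\rfloor+1$ and compare the estimate with $(c+s)/2$.

- If $g\ge2^{-\mathrm{poly}(n)}$, the algorithm runs in exponential time. This is the upper bound of Theorem 1.
- If $g$ is constant and $O(q)$ bits are read, it makes $2^{O(q)}$ queries. This is the upper bound of Theorem 5.
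- If in addition $\rho$ and $q$ are $O(\log n)$, it runs in polynomial time. This is the upper bound of Theorem 6.

The lower bounds follow from Lemma 17, enlarging $T$ to at least $2^h$ when necessary. For Theorem 1, take $h$ polynomial and $T$ exponential. For Theorem 5, take $h=O(q)$ and $T$ exponential. For Theorem 6, take $h=O(q)$ and $T$ polynomial. ∎

*Proof of Corollary 3.* Use a selector for $L$ as the referee of a table game, with the two oracles as tables. The honest side wins with probability at least $2/3$ by playing $L$ itself. Lemma 18 gives $L\in\mathsf{EXP^{NP}}$. For a constant number of rounds, Lemma 15 gives $L\in\mathsf{EXP^{\|NP}}$.

Recall that $\mathsf{EXP^{NP}}\subseteq\mathsf{S_2^{exp}}$, by [RS98] and padding. If a language that is $\mathsf{S_2^{exp}}$-hard under polynomial-time reductions has a selector, the two classes are therefore equal. Conversely, if they are equal, Hirahara's selector for an $\mathsf{EXP^{NP}}$-complete language is an example. ∎

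*Proof of Corollary 7.* Two competing proofs form a table game. With $O(\log n)$ coins and $O(\log n)$ queries, Lemma 18 puts the language in $\mathsf{P^{NP}}$. Since $\mathsf{P^{NP}}\subseteq\mathsf{S_2^p}$ [RS98], this proves the second statement.

With $O(1)$ queries, Lemma 18 puts the language in $\mathsf{P}^{\mathsf{NP}[j]}$ for a constant $j$. Applied to a $\mathsf{P^{NP}}$-complete language, this gives $\mathsf{P^{NP}}=\mathsf{P}^{\mathsf{NP}[j]}$. The Boolean hierarchy then collapses, and so does the polynomial hierarchy [Kad88]. ∎
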